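\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Normal and local approximation for isolated balls with arbitrary urn probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ balls fall independently into finitely or countably many urns with arbitrary probabilities $p_x$. We show that the Kolmogorov distance between the standardized number of isolated balls and the normal is at most $3\cdot10^5/\sigma$, where $\sigma^2$ is the variance. No condition on $n$ or $(p_x)$ is needed, and the order of the bound is optimal. The same inequality holds for every sum over the urns of $[0,1]$-valued functions of their contents. For the number of urns holding exactly $r$ balls we also give local and total variation bounds, of orders $\sigma^{-2}$ and $\sigma^{-1}$, with constants independent of $n$, $r$ and $(p_x)$. When $r=1$ the approximation carries an explicit parity factor, which is asymptotically negligible if and only if $n^3\sum_xp_x^3\to\infty$. The proofs use a differential equation for the characteristic function.
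\end{abstract}

\section{Introduction}

Suppose that each of $n$ balls independently chooses an urn, taking urn $x$ with probability $p_x$. Write $N_x$ for the number of balls in urn $x$, and $S_r$ for the number of urns with $N_x=r$. Thus $S_1$ counts the isolated balls, or in statistical language the species seen exactly once. An integer-valued variable with large standard deviation $\sigma$ is at Kolmogorov distance at least of order $1/\sigma$ from the normal. We ask whether occupancy counts always attain this order.

For the number of occupied urns, Berry--Esseen bounds are due to Englund \cite{Eng} and to Quine and Robinson \cite{QR}, and Hwang and Janson \cite{HJ} proved a local limit theorem which is uniform over all $n$ and $(p_x)$. For isolated balls, Penrose \cite{Pen} used size-biased couplings to obtain a bound of order $1/\sigma$ whose constant grows exponentially with $\gamma:=\max(1,n\sup_xp_x)$. This gives the correct rate when $\gamma$ stays bounded.

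Later results cover other ranges of the parameters. With $m$ equally likely urns and $r\ge2$, Bartroff and Goldstein \cite{BG} obtained the bound $C_r(1+(n/m)^3)/\sigma$ for $S_r$. With $(p_x)$ fixed and infinitely many urns, Barbour and Gnedin \cite{BarGne} proved asymptotic normality, and Barbour \cite{Bar} found local and total variation bounds of the optimal order for each fixed $r$. His argument requires the urns with $p_x\ge4n^{-1}\log n$ to carry more than half of the probability. Bounds for general sums $\sum_xf_x(N_x)$ are given in \cite{QR2,CR,MJM,KLP}, and most recently by Mirakhmedov \cite[Theorem 3.2]{Mir}. The last of these bounds contains a term at least as large as $\sum_xp_x^{3/2}$, which need not be small when $\sigma$ is large.

Here we remove all restrictions on the parameters. We prove a bound $C/\sigma$, with an explicit absolute constant, for $S_1$ and indeed for any sum of $[0,1]$-valued functions of the $N_x$. For $S_r$ we go on to approximate the point probabilities, uniformly in $n$, $r$ and $(p_x)$, and to determine the order of the variance. Isolated balls turn out to be exceptional. If urns with three or more balls are rare, then $n-S_1$ tends to be even and the usual local limit theorem fails. For equally likely urns this change of lattice goes back to Kolchin \cite{Kol}. We show that one explicit factor accounts for it in all cases.

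We start from the classical representation of the multinomial law by conditioned Poisson variables and the resulting integral formula of Bartlett, as in \cite{QR,QR2,MJM,KLP,Mir}. As in \cite{QR}, we differentiate under the integral sign. We read the outcome as a differential equation for the characteristic function, in the spirit of Tikhomirov \cite{Tik}. Two further ingredients give the uniformity. First, the error contributed by a single urn is bounded by second moments alone, however heavy the urn is (Lemma \ref{lemR}), so no Lyapunov ratio appears. Second, once the contribution of the single heaviest urn is discarded, the Poisson characteristic function always decays at least exponentially (Lemma \ref{lemprod}).

\section{Results}

Let $n\ge1$, and let $(p_x)$ be a strictly positive probability mass function on a finite or countable set. For each $x$ let $f_x:\{0,1,2,\ldots\}\to\R$ be a function, called the \emph{score} of urn $x$, with
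\begin{equation}\label{score}
f_x(0)=0,\qquad |f_x(j)-f_x(k)|\le1\quad\text{for all }j,k .
\end{equation}
The first condition is only a normalization. Set $W:=\sum_xf_x(N_x)$. For $r\ge1$, the choice $f_x(k)=\mathbf 1\{k=r\}$ gives $W=S_r$. Let $\mu_W$ and $\sigma_W$ be the mean and standard deviation of $W$, let $\Phi$ be the standard normal distribution function, and put
\[
D_W:=\sup_{y\in\R}\big|P[W\le y]-\Phi((y-\mu_W)/\sigma_W)\big| .
\]
The letters $c$ and $C$ denote positive absolute constants, which may change from one occurrence to the next, and $a\asymp b$ means $cb\le a\le Cb$. Our main result is the following.

\begin{theo}\label{thmBE}
For all $n$, all $(p_x)$ and all scores satisfying \eqref{score} with $\sigma_W>0$,
\[
D_W\le\frac{3\cdot10^5}{\sigma_W}.
\]
In particular this holds for $W=S_r$, for every $r\ge1$.
\end{theo}

The order cannot be improved. Indeed, it is shown in \cite[Section 6]{Pen}, by an argument valid for any integer-valued $W$, that
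\begin{equation}\label{lower}
D_W\ge\min\big(1/6,\,(8\pi e)^{-1/2}\sigma_W^{-1}\big).
\end{equation}

We turn to point probabilities. Put $\lambda_x:=np_x$, and define
\[
\rho:=\prod_x\big(e^{-2\lambda_x}+2\lambda_xe^{-\lambda_x}\big)\quad\text{if }r=1,
\qquad\rho:=0\quad\text{if }r\ge2 .
\]

\begin{theo}\label{thmloc}
Let $W=S_r$ with $r\ge1$ and $\sigma_W>0$, and for $k\in\Z$ set
\[
d_k:=P[W=k]-\frac{1+(-1)^{n-k}\rho}{\sigma_W}\,\Phi'\Big(\frac{k-\mu_W}{\sigma_W}\Big).
\]
Then, with $C$ independent of $n$, $r$ and $(p_x)$,
\[
\sup_k|d_k|\le C\sigma_W^{-2},\qquad\sum_k|d_k|\le C\sigma_W^{-1}.
\]
\end{theo}

Both proofs require estimates for the variance, which also express the error bounds in terms of the original parameters. Let $\xi_x$ be independent Poisson variables with means $\lambda_x$. Define
\[
\mu:=\sum_x\E f_x(\xi_x),\qquad
\tau^2:=\min_{b\in\R}\sum_x\Var\big(f_x(\xi_x)-b\xi_x\big),
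\]
and
\[
L_j:=\sum_{\lambda_x\le1}\lambda_x^j,\qquad
B:=\sum_{\lambda_x>1}\lambda_x,\qquad
B':=\sum_{\lambda_x>1}\lambda_xe^{-\lambda_x},\qquad
V:=L_2+B'+\frac{L_1B}{n}.
\]

\begin{theo}\label{thmvar}
For all scores satisfying \eqref{score},
\begin{equation}\label{moments}
|\mu_W-\mu|\le1,\qquad|\sigma_W-\tau|\le3300 .
\end{equation}
Moreover,
\begin{equation}\label{order}
\tau^2\asymp V\quad\text{if }W=S_1,\qquad\tau^2\asymp\mu\quad\text{if }W=S_r,\ r\ge2 .
\end{equation}
\end{theo}

For isolated balls we obtain the following asymptotic description.

\begin{coro}\label{cor}
Let $W=S_1$, and let $(p_x)$ vary arbitrarily as $n\to\infty$, with $\sigma_W>0$. The following are equivalent:
\begin{itemize}
\item $V\to\infty$;
\item $\sigma_W\to\infty$;
\item $(W-\mu_W)/\sigma_W$ is asymptotically standard normal.
\end{itemize}
In that case $D_W\asymp\sigma_W^{-1}\asymp V^{-1/2}$ for large $n$, and the uncorrected local limit theorem
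\begin{equation}\label{plain}
\sup_k\big|\sigma_WP[W=k]-\Phi'((k-\mu_W)/\sigma_W)\big|\to0
\end{equation}
holds if and only if $n^3\sum_xp_x^3\to\infty$.
\end{coro}

\emph{Remarks.}
In the bound of \cite{Pen} for general $(p_x)$, the coefficient of $\sigma_W^{-1}$ exceeds $3\cdot10^8$ already at $\gamma=1$. So Theorem \ref{thmBE} improves that bound for every $\gamma$. We have not optimized our constant, and for $m\sim n$ equally likely urns the special estimate in \cite{Pen} has a smaller one.

Theorem \ref{thmBE} removes from the bound of \cite{BG} both the factor $1+(n/m)^3$ and the dependence on $r$. Theorem \ref{thmloc} is the counterpart for $S_r$ of the theorem of \cite{HJ}, and attains the rates of \cite{Bar} without the hypothesis on heavy urns. For a simple example, give one urn probability $1/4$ and share the rest equally among $n$ further urns. The bounds of \cite{Pen,BG,Bar,Mir} described above are then inapplicable or do not tend to zero, whereas Corollary \ref{cor} gives $D_{S_1}\asymp n^{-1/2}$. On the other hand, \cite{QR2,MJM,Mir} allow unbounded scores, which we do not treat.

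\section{Lemmas}

It suffices to prove the theorems for finitely many urns. Indeed, suppose the urns are $1,2,\ldots$, and merge those with $x\ge m$ into one urn with score $f_m$. The resulting sum is bounded by $n$, and almost surely equals $W$ for large $m$. Also $\mu$, $\tau$, $\rho$ and $V$ converge as $m\to\infty$, because an urn with $\lambda_x\le1$ contributes $O(\lambda_x)$ to each series involved. From now on the number of urns is finite.

Write $\|X\|:=(\E X^2)^{1/2}$ and $T:=\sum_x\xi_x$, and set
\[
\eta_x:=\xi_x-\lambda_x,\qquad F_x:=f_x(\xi_x)-\E f_x(\xi_x),\qquad G_x:=F_x-\beta\eta_x,
\]
where $\beta:=n^{-1}\sum_x\E[F_x\eta_x]$ is the minimizer in the definition of $\tau$. By \eqref{score},
\[
|F_x|\le1,\qquad\|F_x\|^2\le\min(1/4,\lambda_x),\qquad|\beta|\le1,\qquad\tau^2\le n .
\]
Put $v_x:=\|G_x\|^2$ and $a_x:=\E[G_x\eta_x]$, so that $\sum_xv_x=\tau^2$ and $\sum_xa_x=0$.

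Throughout, the real variables $t,u,s$ are linked by $s=u-\beta t$. Define
\[
H_x:=tG_x+u\eta_x=tF_x+s\eta_x,\qquad q_x:=\|H_x\|^2,\qquad A_x:=t^2v_x+u^2\lambda_x .
\]
Then
\[
q_x\le2A_x,\qquad\sum_xq_x=\sum_xA_x=\tau^2t^2+nu^2=:Q .
\]
Further, let
\[
\psi_x:=\E e^{iH_x},\qquad R_x:=\E[iG_xe^{iH_x}]+\E[G_xH_x]\psi_x,\qquad\Psi:=\prod_x\psi_x ,
\]
and let $\Psi^{(x)}$ and $\Psi^{(x,y)}$ be the product with the indicated factors left out. The function $\chi_x(s):=\E e^{is\eta_x}=\exp(\lambda_x(e^{is}-1-is))$ satisfies
\begin{gather}
|\chi_x(s)|\le e^{-\lambda_xs^2/5}\qquad(|s|\le\pi),\label{chi1}\\
\big|\E[(i\eta_x+s\lambda_x)e^{is\eta_x}]\big|\le\tfrac12\lambda_xs^2|\chi_x(s)|\qquad(s\in\R).\label{chi2}
\end{gather}

Given $T=n$, the vector $(\xi_x)$ has the law of $(N_x)$, and so $\sum_xG_x$ has the law of $W-\mu$. For integrable $X$, Fourier inversion gives Bartlett's formula
\begin{equation}\label{bartlett}
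\E[X\mid T=n]=\kappa\int_{-\pi}^{\pi}\E[Xe^{iu(T-n)}]\,du,\qquad
\kappa:=\frac1{2\pi P[T=n]}\le0.44\sqrt n ,
\end{equation}
where we have used $n!\le e\,n^{n+1/2}e^{-n}$. In particular $\varphi(t):=\E e^{it(W-\mu)}$ equals $\kappa\int_{-\pi}^\pi\Psi\,du$. Differentiating in $t$ with $u$ fixed, and using $\sum_x\E[G_xH_x]=\tau^2t$, we obtain
\begin{equation}\label{ode}
\varphi'(t)+\tau^2t\varphi(t)=\kappa\int_{|s|\le\pi}\sum_xR_x\Psi^{(x)}\,du .
\end{equation}
Here the range of integration was shifted after differentiating, which is allowed because the integrand has period $2\pi$ in $u$. The first lemma converts bounds on \eqref{ode} into bounds on $\varphi$.

\begin{lemm}\label{lemode}
Let $\tau>0$, and let $h$ be continuously differentiable on $[-t_1,t_1]$. Put $\mathcal E(t):=h'(t)+\tau^2th(t)$ and $\delta(t):=h(t)-h(0)e^{-\tau^2t^2/2}$. The following hold on this interval.

{\rm(a)} If $|\mathcal E(t)|\le M$, then $|\delta(t)|\le M\min(|t|,2/(\tau^2|t|))$.

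{\rm(b)} If $|\mathcal E(t)|\le M/(1+\tau^2t^2)$, then $\tau|\delta(t)|+|\delta'(t)|\le CM/(1+\tau^2t^2)$.
\end{lemm}

\begin{proof}
Take $t>0$. We have $\delta(t)=\int_0^te^{-\tau^2(t^2-y^2)/2}\mathcal E(y)\,dy$, and $t^2-y^2\ge t(t-y)$ gives (a). In case (b), splitting the integral at $t/2$ gives
\[
|\delta(t)|\le Mte^{-3\tau^2t^2/8}+\frac{4M}{1+\tau^2t^2}\min\Big(t,\frac2{\tau^2t}\Big).
\]
Since $\delta'=\mathcal E-\tau^2t\delta$, the assertion follows.
\end{proof}

The remaining lemmas concern one urn, and we drop the subscript $x$.

\begin{lemm}\label{lemfour}
With $\eps:=\max(|t|,|s|)$, we have $\E H^4\le49q(q+\eps^2)$.
\end{lemm}

\begin{proof}
Let $b(k):=\operatorname{sign}(k-\lambda)(|s||k-\lambda|-|t|)_+$ and $U:=|b(\xi)|$. Then $|b(k+1)-b(k)|\le|s|$ and $U\le|H|\le U+2|t|$. We use the Stein--Chen identity $\E[\xi g(\xi)]=\lambda\E g(\xi+1)$ twice, together with the inequality $|y^3-z^3|\le\frac32|y-z|(y^2+z^2)$:
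\begin{align*}
\E U^4\le|s|\,\E[\eta\,b(\xi)^3]&=|s|\lambda\,\E[b(\xi+1)^3-b(\xi)^3]\\
&\le\tfrac32s^2\lambda\,\E[b(\xi+1)^2+b(\xi)^2]=\tfrac32\E[s^2(\xi+\lambda)U^2].
\end{align*}
Now $s^2\lambda=\|H-tF\|^2\le2q+t^2/2$ and $|s\eta|\le U+|t|$. Hence $s^2(\xi+\lambda)\le4q+2\eps^2+\eps U$. Since $\E U^2\le q$ and $\frac32\eps U^3\le\frac12U^4+\frac98\eps^2U^2$, it follows that
\[
\E U^4\le(12q+\tfrac{33}4\eps^2)q .
\]
Finally $H^4\le H^2(2U^2+8\eps^2)\le\frac12H^4+2U^4+8\eps^2H^2$, so that $\E H^4\le4\E U^4+16\eps^2q\le(48q+49\eps^2)q$.
\end{proof}

\begin{lemm}\label{lemmod}
If $|t|\le10^{-3}$ and $|s|\le\pi$, then $|\psi|\le\exp(-\frac16\min(q,\frac1{25}))$.
\end{lemm}

\begin{proof}
Suppose first that $q\le1/16$ and $|s|\le1/5$. With $H'$ an independent copy of $H$, Lemma \ref{lemfour} gives
\[
|\psi|^2=\E\cos(H-H')\le1-q+\frac{2\E H^4+6q^2}{24}\le1-\frac q2,
\]
which suffices.

Otherwise put $z:=|s|\sqrt\lambda$ and $y:=\min(z^2,1/25)$, and note that $|\sqrt q-z|\le10^{-3}\min(\sqrt\lambda,1)$. If $q>1/16$ then $z>1/5$, and if $|s|>1/5$ then $z>\sqrt\lambda/5$. In both cases $\min(\lambda,1)\le25y$. Consequently $\sqrt q\le1.005z$, so $y\ge0.99\min(q,1/25)$. By \eqref{chi1} and $\E|f(\xi)|\le\min(\lambda,1)$,
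\[
|\psi|\le|\chi(s)|+|t|\,\E|f(\xi)|\le e^{-y/5}+y/40\le1-0.174y ,
\]
and $0.174\times0.99>1/6$.
\end{proof}

The next estimate is the one which replaces the Lyapunov ratio.

\begin{lemm}\label{lemR}
For all real $t$ and $u$, we have $|R|\le16A$.
\end{lemm}

\begin{proof}
For $X$ with mean zero, let $R[X]:=\E[iXe^{iH}]+\E[XH]\psi$. This is linear in $X$, and $R=R[G]$. Since $R[X]=\E[iX(e^{iH}-1-iH)]+\E[XH](\psi-1)$ and $|\psi-1|\le\sqrt q$,
\begin{equation}\label{RX}
|R[X]|\le\tfrac12\E[|X|H^2]+\|X\|q .
\end{equation}

\emph{Case 1: $\beta^2\lambda\le1$.} Since $\E\eta^4=\lambda+3\lambda^2$, we have
\begin{equation}\label{case1}
\sqrt v\le3/2,\qquad\|G\eta\|\le\|\eta\|+|\beta|\,\|\eta^2\|\le3\sqrt\lambda .
\end{equation}
Thus $\E[|G|\eta^2]\le3\lambda$. Lemma \ref{lemfour}, applied with $(1,-\beta)$ in place of $(t,s)$, gives $\E|G|^3\le(v\E G^4)^{1/2}\le7v\sqrt{v+1}\le13v$. By \eqref{RX},
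\[
|R|\le t^2\E|G|^3+u^2\E[|G|\eta^2]+3A\le16A .
\]

\emph{Case 2: $\beta^2\lambda>1$.} Since $\sqrt v\ge|\beta|\sqrt\lambda-1/2$, we have
\begin{equation}\label{case2}
1<|\beta|\sqrt\lambda\le2\sqrt v .
\end{equation}
Hence $|t|\le|\beta t|\sqrt\lambda\le2\sqrt A$ and $|s|\sqrt\lambda\le|u|\sqrt\lambda+2|t|\sqrt v\le\sqrt{5A}$. Write $R=R[F]-\beta R[\eta]$. By \eqref{RX}, $|R[F]|\le q\le2A$. Since $\E[\eta H]=s\lambda+t\E[F\eta]$,
\begin{align*}
R[\eta]={}&\E[(i\eta+s\lambda)e^{is\eta}]+s\lambda\,\E[e^{iH}-e^{is\eta}]\\
&+\E[i\eta(e^{iH}-e^{is\eta}-itF)]+t\,\E[F\eta](\psi-1).
\end{align*}
We bound the first term by \eqref{chi2}, and the third by means of $|e^{iH}-e^{is\eta}-itF|\le t^2F^2/2+|stF\eta|$. This yields
\[
|R[\eta]|\le\tfrac12\lambda s^2+\tfrac12|st|\lambda+\big(\tfrac14t^2\sqrt\lambda+|st|\lambda\big)+\tfrac12|t|\sqrt{\lambda q}.
\]
Therefore $|\beta R[\eta]|\le(\frac52+3\sqrt5+1+\sqrt2)A\le12A$, and $|R|\le14A$.
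\end{proof}

For $W=S_r$ we need bounds for all $t$. In this setting put $\alpha:=P[\xi=r]$. Call an urn \emph{light} if $r=1$ and $\lambda\le1$, and \emph{regular} otherwise; a similar division at $\lambda=1$ is used in \cite{HJ}. Let $\dd y$ be the distance from $y$ to $2\pi\Z$, and define
\[
w:=\begin{cases}
\lambda\dd{s+t}^2+\lambda^2\dd{2t}^2+\lambda^3\dd t^2&\text{for a light urn},\\[2pt]
(\alpha\dd t^2+\lambda\dd s^2)/(1+r\dd s^2)&\text{for a regular urn}.
\end{cases}
\]

\begin{lemm}\label{lemind}
Let $f(k)=\mathbf 1\{k=r\}$ with $r\ge1$. Then $|\psi|\le e^{-cw}$ for all $t,s$, and $|R|\le CAe^{-cw}$ for $|t|,|s|\le\pi$.
\end{lemm}

\begin{proof}
Both $|\psi|$ and $w$ have period $2\pi$ in $t$ and in $s$, so assume $|t|,|s|\le\pi$. Let $(\xi',H')$ be an independent copy of $(\xi,H)$, and put $\Delta:=H-H'$. We use the standard symmetrization inequality
\begin{equation}\label{symm}
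1-|\psi|^2=\E[1-\cos\Delta]\ge\tfrac15\E\dd\Delta^2 .
\end{equation}
Whenever $w\le C$, the bound on $R$ is immediate from Lemma \ref{lemR}.

For a light urn $w\le C$. The outcomes $(\xi,\xi')=(1,0),(2,0),(3,0)$ show that
\[
\E\dd\Delta^2\ge c\big(\lambda\dd{s+t}^2+\lambda^2\dd{2s}^2+\lambda^3\dd{3s}^2\big).
\]
This is at least $cw$, because $\dd{2t}\le2\dd{s+t}+\dd{2s}$ and $\dd t\le\dd{s+t}+\dd{2s}+\dd{3s}$.

Now take a regular urn. Put $y:=\min(\lambda s^2,1)$ and $\Delta_0:=s(\xi-\xi')$. We claim that $\E\dd\Delta^2\ge cy$. By \eqref{chi1},
\[
y/2\le2(1-|\chi(s)|^2)\le\E\dd{\Delta_0}^2\le Cy .
\]
Also $\Delta=\Delta_0$ outside an event of probability at most $2\alpha\le C\lambda^{-1/2}$, and $\E\dd{\Delta_0}^4\le Cy^2$ if $\lambda\ge1$. For such $\lambda$, the Cauchy--Schwarz inequality gives $\E\dd\Delta^2\ge(\frac12-C\lambda^{-1/4})y$. This proves the claim when $\lambda$ exceeds an absolute constant $\lambda_0$. For $\lambda\le\lambda_0$, consider the outcome $(\xi,\xi')=(1,0)$ if $r\ge2$, and $(3,2)$ if $r=1$ (in which case $\lambda>1$). It has probability at least $c\lambda$ and gives $\Delta=s$, so the claim holds here too.

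On the event $\{\xi=r\ne\xi'\}$, which has probability $\alpha(1-\alpha)\ge\alpha/2$, we have $t=\Delta-\Delta_0$. Hence $\alpha t^2\le4\E\dd\Delta^2+Cy$. Together with the claim and \eqref{symm}, this gives
\[
1-|\psi|^2\ge c(\alpha t^2+y).
\]
If $\lambda\le10r$ or $\lambda s^2\le44$, then $w\le C(\alpha t^2+y)\le C$, and we are done.

Finally, let $\lambda>10r$ and $\lambda s^2>44$. Then $w\le2\lambda s^2$ and $\alpha\le e^r\E e^{-\xi}\le e^{-\lambda/2}$. Thus
\[
|\psi|\le e^{-\lambda s^2/5}+2\alpha\le3e^{-\lambda s^2/20}\le e^{-\lambda s^2/40}.
\]
Replacing $F$ by $0$ in $G=F-\beta\eta$ and $H=tF+s\eta$ changes $R$ by at most $C\lambda\|F\|\le C\lambda e^{-\lambda/4}$. So by \eqref{chi1} and \eqref{chi2},
\[
|R|\le\tfrac12\lambda s^2e^{-\lambda s^2/5}+C\lambda e^{-\lambda/4}\le Ce^{-c\lambda s^2}.
\]
This suffices, since $\sqrt{2A}\ge\sqrt q\ge|s|\sqrt\lambda-\pi/2\ge5$.
\end{proof}

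\section{The variance: proof of Theorem \ref{thmvar}}\label{secvar}

Call an urn \emph{blank} if its score is zero and $\lambda_x\le1/250$. We shall work under the condition
\begin{equation}\label{blank}
\Lambda:=\sum_{x\text{ blank}}\lambda_x\ \ge\ \max_x\lambda_x .
\end{equation}
To arrange this, take an urn of maximal probability, set its score to zero, and subdivide it into finitely many blank urns. Denote quantities in the modified model by a tilde. Only one summand of $W$ has been deleted, and $\tau$ is the $L^2$ distance from $\sum_xF_x$ to the multiples of $T-n$. Therefore
\begin{equation}\label{modify}
|W-\tilde W|\le1,\qquad|\sigma_W-\sigma_{\tilde W}|\le1/2,\qquad|\tau-\tilde\tau|\le1/2 .
\end{equation}

\begin{proof}[Proof of \eqref{moments}]
The total variation distance between the binomial$(n,p)$ and Poisson$(np)$ laws is at most $p$ \cite[Chapter 1]{BHJ}. Hence $|\mu_W-\mu|\le\sum_xp_x=1$. By \eqref{modify}, it remains to show that $|\sigma_W-\tau|\le3290$ under \eqref{blank}.

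Take $t=0$ and $|u|\le\pi$, so that $\psi_x=\chi_x(u)$. For one urn, and variables $X,X'$ with mean zero, consider the bilinear form
\[
K[X,X']:=\E\big[(XX'-\E[XX'])(e^{iu\eta}-1)\big]+u^2\E[X\eta]\E[X'\eta]\chi(u).
\]
Put $K:=K[G,G]$ and $z:=|u|\sqrt\lambda$. We claim that
\begin{equation}\label{Kbd}
|K|\le11z\sqrt v .
\end{equation}
Note that $z|\chi(u)|\le ze^{-z^2/5}\le1$. If $\beta^2\lambda\le1$, then \eqref{case1} gives $|K|\le z(3\sqrt v+v+v)\le6z\sqrt v$. If $\beta^2\lambda>1$, write
\[
K=K[F,G-\beta\eta]+\beta^2K[\eta,\eta].
\]
Since $|F|\le1$ and $\|F\|\le1/2$, we have $|K[F,X]|\le2z\|X\|$. By \eqref{case2}, the first term is thus at most $6z\sqrt v$ in modulus. Differentiating $\chi$ twice gives
\[
K[\eta,\eta]=\big\{\lambda(e^{iu}-1)+\lambda^2((e^{iu}-1)^2+u^2)\big\}\chi(u),
\]
whence $|K[\eta,\eta]|\le z\sqrt\lambda\,(1+z^2)e^{-z^2/5}\le\frac52z\sqrt\lambda$. As $\beta^2\sqrt\lambda\le2\sqrt v$, this proves \eqref{Kbd}.

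By the definitions of $R_x$ and $K_x$,
\[
\E[G_xe^{iu\eta_x}]=i(ua_x\psi_x-R_x),\qquad
\E[G_x^2e^{iu\eta_x}]=(v_x-u^2a_x^2)\psi_x+K_x .
\]
We expand the square of $\sum_xG_x$ and use $\sum_{y\ne x}a_y=-a_x$. The terms in $a_x^2$ cancel, leaving
\begin{multline}\label{square}
\E\Big[\Big(\sum_xG_x\Big)^2e^{iu(T-n)}\Big]-\tau^2\Psi\\
=\sum_x(K_x-2ua_xR_x)\Psi^{(x)}-\sum_{x\ne y}R_xR_y\Psi^{(x,y)} .
\end{multline}
Under \eqref{blank}, a non-blank urn has mean at most $n/2$, two non-blank urns have total mean at most $2n/3$, and a blank urn has mean at most $n/6$. So by \eqref{chi1}, $|\Psi^{(x)}|$ and $|\Psi^{(x,y)}|$ are at most $e^{-\zeta^2/15}$, where $\zeta:=\sqrt n\,|u|$. Also $|a_x|\le\sum_y\sqrt{v_y\lambda_y}\le\tau\sqrt n$. By \eqref{Kbd} and Lemma \ref{lemR}, the modulus of \eqref{square} is at most
\[
(11\tau\zeta+32\tau\zeta^3+256\zeta^4)e^{-\zeta^2/15}.
\]
The integral $\int_\R|y|^je^{-y^2/15}dy$ equals $15$ for $j=1$, equals $225$ for $j=3$, and is less than $1160$ for $j=4$. Hence \eqref{bartlett} and $|\mu_W-\mu|\le1$ give
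\[
|\sigma_W^2-\tau^2|\le3241\tau+131000 .
\]
If $d:=|\sigma_W-\tau|>0$, dividing by $\sigma_W+\tau\ge\max(\tau,d)$ yields $d\le3241+131000/d$. Thus $d\le3290$.
\end{proof}

\begin{proof}[Proof of \eqref{order}]
We return to the unmodified model, with $W=S_r$. We claim that for all $t,s$,
\begin{equation}\label{qorder}
q_x\asymp\begin{cases}
\lambda_x(s+t)^2+\lambda_x^2t^2&\text{for a light urn},\\
\alpha_xt^2+\lambda_xs^2&\text{for a regular urn}.
\end{cases}
\end{equation}
The upper bound is clear for regular urns. For light urns it follows from $t\mathbf 1\{\xi=1\}+s\xi=(s+t)\xi-t\xi\mathbf 1\{\xi\ge2\}$ and $\xi^2\mathbf 1\{\xi\ge2\}\le2\xi(\xi-1)$. For the lower bound, Lemma \ref{lemind} gives $q_x\ge1-|\psi_x|^2\ge1-e^{-2cw_x}$. Apply this at $(\eps t,\eps s)$, divide by $\eps^2$, and let $\eps\to0$.

Now $\tau^2$ is the minimum over $s$ of $\sum_xq_x$ at $t=1$. For $r\ge2$ this gives $\tau^2\asymp\sum_x\alpha_x=\mu$. For $r=1$ it gives
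\[
\tau^2\asymp L_2+B'+\min_s\big(L_1(s+1)^2+Bs^2\big)=V.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmBE}}

Lemma \ref{lemmod} gains only a bounded factor from each urn, however heavy. Under \eqref{blank}, the blank urns make up for this.

\begin{lemm}\label{lemprod}
Assume \eqref{blank}. If $|t|\le10^{-3}$ and $|s|\le\pi$, then $|\Psi^{(x)}|\le1.02\,e^{-\sqrt Q/16}$ for every $x$.
\end{lemm}

\begin{proof}
Put $y:=\Lambda s^2$. Each blank urn has $q_x=\lambda_xs^2\le1/25$, and these values sum to $y$. Every other urn has $\sqrt{q_x}\le\sqrt y+1/2000$. For such an urn $25q_x\le1+26y$, and so $\min(q_x,1/25)\ge q_x/(1+26y)$. Therefore
\begin{align*}
\sum_x\min\Big(q_x,\frac1{25}\Big)\ge y+\frac{Q-y}{1+26y}
&\ge\frac{1+26y}{26}+\frac Q{1+26y}-\frac1{13}\\
&\ge2\sqrt{\frac Q{26}}-\frac1{13}\ge\frac38\sqrt Q-\frac1{13}.
\end{align*}
Leaving out one urn lowers the sum by at most $1/25$. Now apply Lemma \ref{lemmod}.
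\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBE}]
First assume \eqref{blank} and $\tau>0$. Combine \eqref{ode} with Lemmas \ref{lemR} and \ref{lemprod}, and use $\sqrt Q\ge\sqrt n\,|u|$. For $|t|\le10^{-3}$ we obtain
\[
|\varphi'(t)+\tau^2t\varphi(t)|\le0.44\times16\times1.02\int_\R\sup_{y\ge|z|}\big(y^2e^{-y/16}\big)\,dz\le1.5\cdot10^5,
\]
since the integral equals $36e^{-2}16^3<20000$. Esseen's smoothing inequality \cite[Section XVI.3]{Fel} and Lemma \ref{lemode}(a) now give
\begin{align}
\sup_y\Big|P[W\le y]-\Phi\Big(\frac{y-\mu}\tau\Big)\Big|
&\le\frac1\pi\int_{|t|\le10^{-3}}\frac{|\varphi(t)-e^{-\tau^2t^2/2}|}{|t|}\,dt+\frac{24\cdot10^3}{\pi\sqrt{2\pi}\,\tau}\nonumber\\
&\le\frac{4\sqrt2\times1.5\cdot10^5}{\pi\tau}+\frac{3048}\tau\le\frac{274000}\tau .\label{smooth}
\end{align}

In the general case we may assume $\sigma_W>3\cdot10^5$. We apply \eqref{smooth} to the variable $\tilde W$ of Section \ref{secvar}. The estimates of that section give
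\[
|W-\tilde W|\le1,\qquad|\mu_W-\tilde\mu|\le2,\qquad|\sigma_W-\tilde\tau|\le3300,
\]
and in particular $\tilde\tau\ge0.98\sigma_W$. Since $\Phi'(y)\le0.4$ and $|y|\Phi'(y)\le1/4$,
\[
D_W\le\frac{274000}{\tilde\tau}+\frac{3\times0.4}{\tilde\tau}+\frac{3300}{4\min(\sigma_W,\tilde\tau)}\le\frac{3\cdot10^5}{\sigma_W}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmloc} and Corollary \ref{cor}}

In this section $W=S_r$. We do not discard any urn, since doing so could alter point probabilities. Set $t_1:=\pi$ if $r\ge2$ and $t_1:=\pi/2$ if $r=1$. Call a function $\delta$ \emph{negligible} if
\[
\tau|\delta(t)|+|\delta'(t)|\le\frac C{1+\tau^2t^2}\qquad(|t|\le t_1).
\]

\begin{lemm}\label{lemmain}
If $\tau\ge1$, then $\varphi(t)-e^{-\tau^2t^2/2}$ is negligible.
\end{lemm}

\begin{proof}
Let $|t|\le t_1$ and $|s|\le\pi$. We first show that
\begin{equation}\label{wsum}
\sum_xw_x\ge cQ^{1/3}-1 .
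\end{equation}
If $r=1$, then $\dd{2t}=2|t|$ and $\dd{s+t}\ge|s+t|/3$. So $w_x\ge cq_x$ by \eqref{qorder}, and $\sum_xw_x\ge cQ$, which implies \eqref{wsum}.

Let $r\ge2$. Stirling's formula gives $P[\xi_x=r-1]\le r^{-1/2}$, so
\[
1\le\tau^2\le\sum_x\alpha_x=\sum_x\frac{\lambda_x}rP[\xi_x=r-1]\le nr^{-3/2}.
\]
Put $Q':=\sum_x(\alpha_xt^2+\lambda_xs^2)\ge\max(Q/2,ns^2)$. Then $rs^2\le n^{2/3}s^2\le3(Q')^{2/3}$. Since $\sum_xw_x=Q'/(1+rs^2)$, we again have \eqref{wsum}.

By Lemma \ref{lemind} and \eqref{wsum},
\[
\sum_x|R_x\Psi^{(x)}|\le CQe^{-cQ^{1/3}}\le\frac C{(1+\tau^2t^2)(1+nu^2)} .
\]
Insert this in \eqref{ode} and apply Lemma \ref{lemode}(b).
\end{proof}

For $r=1$ we must also examine $\varphi$ near $\pi$. Equivalently, we study
\[
\varphi^*(t):=\E\big[(-1)^{n-W}e^{it(W-\mu)}\big].
\]

\begin{lemm}\label{lempar}
If $r=1$ and $\tau\ge1$, then $\delta^*(t):=\varphi^*(t)-\rho e^{-\tau^2t^2/2}$ is negligible.
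\end{lemm}

\begin{proof}
Let $|t|\le\pi/2$ and $|s|\le\pi$. Put $J_x:=(-1)^{\xi_x+\mathbf 1\{\xi_x=1\}}$, so that $J_x=1$ unless $\xi_x\ge3$. Define
\[
\psi_x^*:=\E[J_xe^{iH_x}],\qquad
\rho_x:=\E J_x=e^{-2\lambda_x}+2\lambda_xe^{-\lambda_x},\qquad
\theta_x:=\min(\lambda_x^3,\lambda_x).
\]
By \eqref{bartlett}, $\varphi^*(t)=\kappa\int_{|s|\le\pi}\prod_x\psi_x^*\,du$. Up to a constant factor of modulus one, multiplying $e^{iH_x}$ by $J_x$ amounts to replacing $(t,s)$ by $(t+\pi,s+\pi)$. So Lemma \ref{lemind} gives $|\psi_x^*|\le e^{-cw_x^*}$, where
\[
w_x^*:=\begin{cases}
\lambda_x(s+t)^2+\lambda_x^2t^2+\lambda_x^3&\text{if }\lambda_x\le1,\\
\alpha_x+\lambda_x(\pi-|s|)^2&\text{if }\lambda_x>1 .
\end{cases}
\]
Taking $t=s=0$, we find in particular that
\begin{equation}\label{rhox}
0<\rho_x\le e^{-c\theta_x}.
\end{equation}
Since $|s+t|+(\pi-|s|)\ge\pi/2$, the sum $w^*:=\sum_xw_x^*$ satisfies
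\begin{equation}\label{wstar}
w^*=L_1(s+t)^2+L_2t^2+L_3+B'+B(\pi-|s|)^2\ge\min(L_1,B).
\end{equation}

\emph{Case 1: $B\ge L_1$.} Here $B\ge n/2$. Since $\tau^2\le\sum_x\alpha_x\le L_1+B'$, \eqref{wstar} gives $2w^*\ge\tau^2+n(\pi-|s|)^2/2$. Hence $|\varphi^*(t)|\le Ce^{-c\tau^2}$. By \eqref{rhox}, also $\rho\le e^{-cB}\le e^{-c\tau^2/2}$. So $|\delta^*|\le Ce^{-c\tau^2}$ on $[-t_1,t_1]$, while $|(\delta^*)''|\le C\tau^2$ by \eqref{moments}. Taylor's formula gives
\[
|(\delta^*)'|\le Ch^{-1}e^{-c\tau^2}+Ch\tau^2\qquad(0<h\le1).
\]
Choosing $h=e^{-c\tau^2/2}$ shows that $\delta^*$ is negligible.

\emph{Case 2: $B<L_1$.} Put $\theta:=\sum_x\theta_x=L_3+B$. By \eqref{qorder}, $Q\le C(L_1(s+t)^2+L_2t^2+B)$. So \eqref{wstar} gives
\begin{equation}\label{wQ}
w^*\ge c(Q+\theta).
\end{equation}
The derivation of \eqref{ode} applies to $\varphi^*$, with $\psi_x^*$ in place of $\psi_x$ and with $R_x$ replaced by
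\[
R_x^*:=\E\big[J_x(iG_x+\E[G_xH_x])e^{iH_x}\big].
\]
We claim that
\begin{equation}\label{Rstar}
|R_x^*|\le C(A_x+\theta_x)e^{-cw_x^*}.
\end{equation}
If $\lambda_x\le1$, then $w_x^*\le C$ and $|R_x^*-R_x|\le C\E[\xi_x\mathbf 1\{\xi_x\ge3\}]\le C\lambda_x^3$, so Lemma \ref{lemR} gives \eqref{Rstar}. If $\lambda_x>1$, separating the outcome $\xi_x=1$ gives
\begin{equation}\label{etastar}
\begin{split}
|\E[J_x\eta_xe^{iH_x}]|&\le|\chi_x'(s+\pi)|+2\lambda_x\alpha_x\\
&\le2\lambda_xe^{-\lambda_x(\pi-|s|)^2/5}+2\lambda_x^2e^{-\lambda_x}\le C\lambda_xe^{-cw_x^*}.
\end{split}
\end{equation}
Since $\E|F_x|\le2\lambda_xe^{-\lambda_x}$ and $|\E[G_xH_x]|\le C\lambda_x$, \eqref{Rstar} holds in this case too. By \eqref{wQ} and \eqref{Rstar},
\[
|(\varphi^*)'(t)+\tau^2t\varphi^*(t)|\le C\sqrt n\int_\R(Q+\theta)e^{-c(Q+\theta)}du\le\frac C{1+\tau^2t^2}.
\]
In view of Lemma \ref{lemode}(b), it remains to prove that $|\varphi^*(0)-\rho|\le C/\tau$.

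Take $t=0$, so that $s=u$. By \eqref{chi1} and \eqref{rhox}, $|\rho_x\chi_x(u)|\le e^{-cw_x^*}$. Moreover,
\begin{equation}\label{factor}
|\psi_x^*-\rho_x\chi_x(u)|\le C|u|\theta_xe^{-cw_x^*}.
\end{equation}
Indeed, for $\lambda_x\le1$ the left side is $|\E[(J_x-\rho_x)(e^{iu\eta_x}-1)]|\le C|u|\lambda_x^3$. For $\lambda_x>1$, we bound $|\psi_x^*-\rho_x|$ by integrating \eqref{etastar} from $0$ to $u$, noting that $w_x^*$ decreases in $|u|$, and we use $\rho_x|\chi_x(u)-1|\le e^{-c\lambda_x}|u|\sqrt{\lambda_x}$. Replacing the factors one at a time, we deduce from \eqref{factor} and \eqref{wQ} that
\[
\Big|\prod_x\psi_x^*-\rho\prod_x\chi_x(u)\Big|\le C|u|\theta e^{-cw^*}\le C|u|e^{-cnu^2}.
\]
Since $\kappa\int_{-\pi}^\pi\prod_x\chi_x(u)\,du=1$, this gives $|\varphi^*(0)-\rho|\le Cn^{-1/2}\le C/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmloc}]
We always have $\sum_k|d_k|\le3+2/\sigma_W$, which proves the theorem when $\sigma_W\le10^4$. So assume $\sigma_W>10^4$. By \eqref{moments}, $\tau\ge1$ and $\tau\asymp\sigma_W$. Set
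\[
g_k:=\tau^{-1}\Phi'((k-\mu)/\tau),\qquad b_k:=P[W=k]-(1+(-1)^{n-k}\rho)g_k .
\]
Write $\hat g(t):=\sum_kg_ke^{it(k-\mu)}$, and define $\hat b$ in the same way. By Poisson summation,
\[
\hat g(t)=\sum_{j\in\Z}e^{2\pi ij\mu}e^{-\tau^2(t+2\pi j)^2/2}.
\]
Hence $\hat g(t)-e^{-\tau^2t^2/2}$ is negligible, and when $r=1$ so is $\hat g(t+\pi)$. With $\omega:=(-1)^ne^{i\pi\mu}$ we have $(-1)^{n-k}=\omega e^{i\pi(k-\mu)}$, and therefore
\begin{align*}
\hat b(t)&=\varphi(t)-\hat g(t)-\rho\,\omega\,\hat g(t+\pi),\\
\omega\,\hat b(t+\pi)&=\varphi^*(t)-\rho\,\hat g(t)-\omega\,\hat g(t+\pi).
\end{align*}
By Lemmas \ref{lemmain} and \ref{lempar}, $\hat b(t)$ is negligible, and when $r=1$ so is $\hat b(t+\pi)$. Thus for every $r$, on the interval $I:=[-t_1,2\pi-t_1]$,
\[
\int_I|\hat b|\le C\tau^{-2},\qquad\int_I\big(\tau^2|\hat b|^2+|\hat b'|^2\big)\le C\tau^{-1}.
\]
The first bound gives $\sup_k|b_k|\le C\tau^{-2}$. For the sum we use the classical Carlson--Beurling argument. With $m_k:=\tau^2+(k-\mu)^2$, the second bound and Parseval's identity give $\sum_km_kb_k^2\le C/\tau$. Also $\sum_km_k^{-1}\le C/\tau$. By the Cauchy--Schwarz inequality, $\sum_k|b_k|\le C/\tau$.

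Finally, on the segment from $(\mu,\tau)$ to $(\mu_W,\sigma_W)$, both partial derivatives of $(y,z)\mapsto z^{-1}\Phi'((k-y)/z)$ are at most $C/m_k$ in modulus. By \eqref{moments}, $|d_k-b_k|\le C/m_k$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The three equivalences and the order of $D_W$ follow from Theorems \ref{thmBE} and \ref{thmvar} and from \eqref{lower}. If $\sigma_W\to\infty$, Theorem \ref{thmloc} shows that \eqref{plain} holds exactly when $\rho\to0$. The inequalities $\rho_x\ge e^{-2\lambda_x}$ and $\rho_x\ge1-2P[\xi_x\ge3]\ge1-\lambda_x^3/3$, together with \eqref{rhox}, give $-\log\rho\asymp\theta=L_3+B$. Since $\theta\le\sum_x\lambda_x^3\le\theta+\theta^3$, we have $\rho\to0$ if and only if $n^3\sum_xp_x^3\to\infty$.
\end{proof}

\end{document}
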